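\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\bf\Large Brezis--Seeger--Van Schaftingen--Yung-Type Characterization
of Sobolev Extension Domains and Its Applications
\footnotetext{2020 {\it Mathematics Subject Classification}.
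Primary 46E35; Secondary 46E36, 42B25, 26D10.\endgraf
{\it Key words and phrases.} extension domain, measure density,
Brezis--Seeger--Van Schaftingen--Yung formula,
Bourgain--Brezis--Mironescu formula, sharp maximal function,
ball Banach function space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.3cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $p\in(1,\infty)$, $\gamma\in\R\setminus\{0\}$, and $\Omega\subset\R^n$ be a
bounded domain. We prove that $\Omega$ is a $W^{1,p}$-extension domain if and
only if it satisfies the measure density condition and every
$f\in\dot W^{1,p}(\Omega)$ satisfies
$$
\sup_{\lambda\in(0,\infty)}\lambda^p
\iint_{\{(x,y)\in\Omega\times\Omega:\ |f(x)-f(y)|>\lambda|x-y|^{1+\gamma/p}\}}
|x-y|^{\gamma-n}\,dx\,dy<\infty.
$$
The last condition can be replaced by the Brezis--Van Schaftingen--Yung limiting
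formula, or by the classical $L^p$ estimate for translations. An example shows
that it cannot be replaced by the Bourgain--Brezis--Mironescu inequality or
formula. Under the measure density condition, the equivalence with homogeneous
extension also holds for unbounded domains, for Muckenhoupt weights, and for
open subsets of complete doubling metric spaces with a Poincar\'e inequality.
We further determine the domains with measure density on which the
corresponding estimate holds uniformly for ball Banach function spaces.
The main point is that a bound for differences at each single scale improves
itself to a bound for Calder\'on's sharp maximal function, even though
$\Omega$ need not support a local Poincar\'e inequality.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $p\in(1,\infty)$ and let $\Omega\subset\R^n$ be a domain, that is, a nonempty
connected open set. The \emph{homogeneous Sobolev space} $\dot W^{1,p}(\Omega)$
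consists of all $f\in L^1_\loc(\Omega)$ whose distributional gradient lies in
$L^p(\Omega)$, and $W^{1,p}(\Omega):=\dot W^{1,p}(\Omega)\cap L^p(\Omega)$.
When $\Omega$ is bounded and smooth, there are three well-known ways to measure
$\nabla f$ through differences of $f$. The oldest rests on the
\emph{translation estimate}
\begin{equation}\label{trans}
\int_{\Omega\cap(\Omega-h)}|f(x+h)-f(x)|^p\,dx
\le C|h|^p\int_\Omega|\nabla f|^p\,dx,\qquad h\in\R^n.
\end{equation}
The second, due to Bourgain et al.\ \cite{BBM} (see also \cite{B02}), consists of
the inequality
\begin{equation}\label{bbm1}
\sup_{s\in(0,1)}(1-s)\iint_{\Omega\times\Omega}
\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\le C\int_\Omega|\nabla f|^p\,dx
\end{equation}
and the formula
\begin{equation}\label{bbm2}
\lim_{s\to1^-}(1-s)\iint_{\Omega\times\Omega}
\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
=\frac{\kappa(p,n)}{p}\int_\Omega|\nabla f|^p\,dx,
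\end{equation}
where $\kappa(p,n):=\int_{\mathbb S^{n-1}}|\theta_1|^p\,d\theta$.
The third uses the level sets
$$
E_{\lambda,b}[f]:=\left\{(x,y)\in\Omega\times\Omega:\ x\ne y,\
|f(x)-f(y)|>\lambda|x-y|^{1+b}\right\}.
$$
It states that, for any $\gamma\in\R\setminus\{0\}$,
\begin{equation}\label{bsvy}
\sup_{\lambda\in(0,\infty)}\lambda^p\iint_{E_{\lambda,\gamma/p}[f]}
|x-y|^{\gamma-n}\,dx\,dy\sim\int_\Omega|\nabla f|^p\,dx
\end{equation}
and that
\begin{equation}\label{bvy}
\lim_{\lambda\to\infty}\lambda^p\left|E_{\lambda,n/p}[f]\right|
=\frac{\kappa(p,n)}{n}\int_\Omega|\nabla f|^p\,dx.
\end{equation}
On $\R^n$ these are results of Brezis et al.\ \cite{BVY,BSVY}; the case
$\gamma=-p$ goes back to Nguyen \cite{N06}.

The equivalence \eqref{bsvy} has since been carried over to ball Banach function
spaces by Dai et al.\ \cite{DLYYZ23} and Zhu et al.\ \cite{ZYY0}, and to metric
measure spaces in \cite{DLYYZ22,HYYZ}. Its lower estimate is local and holds on
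every open set; see Gobbino and Picenni \cite{GP} and Picenni \cite{P26} for much
finer lower bounds. Its upper estimate depends on the shape of $\Omega$ and
fails, for instance, on a slit disk. Zhu et al.\ \cite{ZYY} proved it, for a large
class of ball Banach function spaces, on $(\varepsilon,\infty)$-domains, by first
extending $f$ to $\R^n$. Their result is the starting point of this article. It
leads one to ask on which domains \eqref{bsvy} is true, and whether extension is
merely a convenient tool or is forced by the conclusion.

This question belongs equally to the theory of Sobolev extension. One calls
$\Omega$ a \emph{$W^{1,p}$-extension domain} if each $f\in W^{1,p}(\Omega)$ is the
restriction of some $F\in W^{1,p}(\R^n)$ with
$\|F\|_{W^{1,p}(\R^n)}\le C\|f\|_{W^{1,p}(\Omega)}$.
Jones \cite{J81} showed that $(\varepsilon,\infty)$-domains have this property,
and geometric descriptions are available for simply connected planar domains;
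see \cite{J81,KRZ,S10}. For general domains, Haj\l asz et al.\ \cite{HKT} proved
that every extension domain has a measure density property, which for bounded
$\Omega$ reads
\begin{equation}\label{md}
|B(x,r)\cap\Omega|\ge c\,r^n\qquad\text{for any }x\in\Omega
\text{ and }r\in(0,\diam\Omega).
\end{equation}
They also showed that, given this property, extension is equivalent to the
statement that the \emph{sharp maximal function} of Calder\'on,
$$
f^\sharp(x):=\sup_{r\in(0,\infty)}\frac1r\fint_{B(x,r)\cap\Omega}
\left|f-f_{B(x,r)\cap\Omega}\right|,
$$
lies in $L^p(\Omega)$ for every $f\in W^{1,p}(\Omega)$; see also \cite{HKT2,S07}.

In this article, we prove that, for any bounded domain $\Omega\subset\R^n$, any
$p\in(1,\infty)$, and any $\gamma\in\R\setminus\{0\}$, the following are
equivalent (see Theorem~\ref{thm-Lp}):
\begin{enumerate}
\item[(a)] $\Omega$ is a $W^{1,p}$-extension domain;
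\item[(b)] \eqref{md} holds and the left-hand side of \eqref{bsvy} is finite for
every $f\in\dot W^{1,p}(\Omega)$;
\item[(c)] \eqref{md} holds and \eqref{bvy} holds for every
$f\in\dot W^{1,p}(\Omega)$;
\item[(d)] \eqref{md} holds and \eqref{trans} holds for every
$f\in\dot W^{1,p}(\Omega)$.
\end{enumerate}
The new part is that each of (b), (c), and (d) implies (a). In terms of the
criterion of \cite{HKT}, it says that the supremum over $r$ may be taken
\emph{outside} the $L^p$ norm. We obtain it from a result for open subsets,
bounded or not, of complete doubling metric spaces with a Poincar\'e inequality
(Theorem~\ref{thm-main}). Among domains satisfying \eqref{md}, this also gives the
exact range of validity of the weighted characterization in \cite{ZYY}, for each
individual weight (Theorem~\ref{thm-w}). If one asks instead for an estimate that
is uniform over ball Banach function spaces, then the exact condition is a local
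Poincar\'e inequality on $\Omega$ (Theorem~\ref{thm-X}).

The closest earlier work is the preprint of Mishra and Mohanta
\cite[Theorem~1.1]{MM}, which states a characterization of extension domains by
the measure density condition together with estimates of
Bourgain--Brezis--Mironescu type. The idea of recognizing extension domains from
a nonlocal functional appears there. Since \eqref{trans} implies \eqref{bbm1} on
bounded domains, one might hope to prove (d)$\Rightarrow$(a) by way of
\eqref{bbm1}. This is impossible: in Theorem~\ref{thm-ex} we construct a bounded
domain that satisfies \eqref{md}, \eqref{bbm1}, and \eqref{bbm2} and is not an
extension domain. Thus, insofar as \cite[Theorem~1.1]{MM} asserts that these
conditions suffice, that implication fails. We use no result of \cite{MM}.

The difficulty in (d)$\Rightarrow$(a) is the following. The estimate
\eqref{trans} controls the energy of a Whitney extension on each generation of
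Whitney cubes, but not the sum over generations. When $\Omega$ supports a local
Poincar\'e inequality, extension is known; see \cite{GIZ} and its references.
However, \eqref{trans} does not imply such an inequality, as is shown, for $p<n$,
by a domain that looks near one point like two cones with a common vertex.
We therefore study the balls on which the Poincar\'e inequality fails for a given
function. We show that the oscillation on such a ball persists at larger scales,
that these balls cover a set of codimension larger than $p$, and that near each
of them the complement of $\Omega$ contains a ball of comparable radius. Together
these facts give a good-$\lambda$ inequality and a weak type estimate for
$f^\sharp$. We then pass to the strong type by averaging Lipschitz truncations,
an idea taken from Keith and Zhong \cite{KZ}. The first two steps adapt,
respectively, De Giorgi's iteration and the self-improvement of Hardy-type
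estimates (compare \cite{KoZ}).

Section~\ref{s2} collects the facts on metric measure spaces that we need.
Section~\ref{s3} contains the main theorem and its proof. In Section~\ref{s4} we
apply it to weighted Lebesgue spaces, Lebesgue spaces, and ball Banach function
spaces. The example is constructed in Section~\ref{s5}.

We end with some notation. Functions are real-valued, balls are open, $\tau B$ is
the concentric $\tau$-dilate of a ball $B$, and $t_+:=\max\{t,0\}$. Both $f_E$ and
$\fint_Ef$ denote the mean of $f$ over $E$, and $\one_E$ is the characteristic
function of $E$. The Hardy--Littlewood maximal operator of the ambient space is
$\cM$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions,
points, scales, and levels involved, and $a\sim b$ if $a\lesssim b\lesssim a$.

\section{Sobolev Spaces on Metric Measure Spaces}\label{s2}

In this section and the next, $p\in(1,\infty)$ and $(Z,d)$ is a complete metric
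space with more than one point. It carries a Borel regular measure $\mu$ that is
\emph{doubling}: $0<\mu(2B)\le C\mu(B)<\infty$ for all balls $B$. We refer to
\cite{BB,HKST} for the material of this section.

\begin{definition}
Let $U\subset Z$ be open and $f$ be a measurable function on $U$.
\begin{enumerate}
\item[(i)] A Borel function $g:U\to[0,\infty]$ is an \emph{upper gradient} of $f$
if $|f(x)-f(y)|\le\int_\Gamma g\,ds$ for every rectifiable curve $\Gamma$ in $U$
with endpoints $x$ and $y$. We write $f\in\dot W^{1,p}(U)$, or
$f\in\dot W^{1,p}_\loc(U)$, if some representative of $f$ has an upper gradient in
$L^p(U)$, or in $L^p_\loc(U)$. In either case $g_f$ denotes its minimal $p$-weak
upper gradient.
\item[(ii)] A measurable function $h:U\to[0,\infty]$ is a \emph{Haj\l asz
gradient} of $f$ if $|f(x)-f(y)|\le d(x,y)[h(x)+h(y)]$ for all $x,y\in U$ outside
a null set.
\end{enumerate}
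\end{definition}

A function $f\in\dot W^{1,p}_\loc(U)$ belongs to $\dot W^{1,p}(U)$ if and only if
$g_f\in L^p(U)$. We use the following rules without comment
(see \cite[Chapter~2]{BB}). Almost everywhere,
$g_{u+v}\le g_u+g_v$, $g_{uv}\le|u|g_v+|v|g_u$, and $g_u=g_v$ on $\{u=v\}$.
If $\varphi:\R\to\R$ is $K$-Lipschitz, then $g_{\varphi\circ u}\le Kg_u$. If $u$ is
Lipschitz, then its pointwise Lipschitz constant $\Lip u$ is an upper gradient.

We assume throughout that $Z$ supports a \emph{$p$-Poincar\'e inequality}: there
are $C,\tau\ge1$ such that
\begin{equation}\label{PI}
\fint_B|u-u_B|\,d\mu\le Cr\left(\fint_{\tau B}g^p\,d\mu\right)^{1/p}
\end{equation}
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of
$u\in L^1_\loc(Z)$.

\begin{remark}\label{rem-w}
Carnot groups and complete Riemannian manifolds with nonnegative Ricci curvature
are examples. So is $\R^n$ with $d\mu=\omega\,dx$ and $\omega$ in the Muckenhoupt
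class $A_p(\R^n)$. In that case $\dot W^{1,p}(U)$ is the space
$\dot W^{1,p}_\omega(U)$ of all $f\in L^1_\loc(U)$ with
$|\nabla f|\in L^p_\omega(U)$, and $g_f=|\nabla f|$; see
\cite[Appendix~A.2]{BB} and \cite{Ki}.
\end{remark}

\begin{definition}
Let $\Omega\subset Z$ be nonempty and open, and put
$D:=\diam\Omega\in(0,\infty]$, $B_\Omega(x,r):=B(x,r)\cap\Omega$, and
$V(x,r):=\mu(B_\Omega(x,r))$. We say that $\Omega$ satisfies the \emph{measure
density condition} if there is $c_\Omega>0$ such that
\begin{equation}\label{MD}
V(x,r)\ge c_\Omega\,\mu(B(x,r))\qquad\text{for any }x\in\Omega\text{ and }r\in(0,D).
\end{equation}
We say that $\Omega$ has the \emph{$\dot W^{1,p}$-extension property} if each
$f\in\dot W^{1,p}(\Omega)$ is the restriction of some $F\in\dot W^{1,p}(Z)$ with
$\|g_F\|_{L^p(Z)}\le C\|g_f\|_{L^p(\Omega)}$.
\end{definition}

Assume \eqref{MD}. Then $\mu(\partial\Omega)=0$ by the Lebesgue differentiation
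theorem, and $V(x,2r)\lesssim V(x,r)$ for all $x\in\Omega$ and all $r>0$. Hence
the operator $\cM_\Omega u(x):=\sup_{r>0}\fint_{B_\Omega(x,r)}|u|\,d\mu$ is of weak
type $(1,1)$ and is bounded on $L^p(\Omega)$ and on $L^{p,\infty}(\Omega)$. If $f$
is integrable on bounded subsets of $\Omega$, we define $f^\sharp$ on $\Omega$ as
in the introduction, using $\mu$. The map $f\mapsto f^\sharp$ is sublinear.

In the next lemma, (i) is the theorem of Keith and Zhong \cite{KZ}. One direction
of (ii) follows from (i) and \cite[Theorem~8.1.7]{HKST}, and the other is in
\cite{JSYY}. For (iii), apply \cite{HK} in the doubling space $\Omega$.

\begin{lemma}\label{known}
\begin{enumerate}
\item[\rm(i)] There is $p_0\in[1,p)$ such that $Z$ supports a $p_0$-Poincar\'e
inequality.
\item[\rm(ii)] A function $F$ belongs to $\dot W^{1,p}(Z)$ if and only if it has a
Haj\l asz gradient $h\in L^p(Z)$. Moreover,
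$\|g_F\|_{L^p(Z)}\sim\inf_h\|h\|_{L^p(Z)}$.
\item[\rm(iii)] Assume \eqref{MD} and let $f$ be integrable on bounded subsets of
$\Omega$. Then $Cf^\sharp$ is a Haj\l asz gradient of $f$, and
$f^\sharp\le4\cM_\Omega h$ for every Haj\l asz gradient $h$ of $f$.
\end{enumerate}
\end{lemma}

\section{Characterization of Sobolev Extension Domains}\label{s3}

Let $\Omega\subset Z$ be a nonempty open set satisfying \eqref{MD}. For $r>0$,
define a measure on $\Omega\times\Omega$ by
$$
\Theta_r(E):=\int_\Omega\fint_{B_\Omega(x,r)}\one_E(x,y)\,d\mu(y)\,d\mu(x).
$$
Then $\Theta_r(S\times\Omega)=\mu(S)$ and, by doubling,
$\Theta_r(\Omega\times S)\lesssim\mu(S)$. The sets $E_{\lambda,b}[f]$ are defined
as before, with $d(x,y)$ in place of $|x-y|$. Our main result is as follows.

\begin{theorem}\label{thm-main}
Let $p\in(1,\infty)$ and $\gamma\in\R\setminus\{0\}$. Let $Z$ be a complete
doubling metric measure space supporting a $p$-Poincar\'e inequality, and let
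$\Omega\subset Z$ be a nonempty open set satisfying \eqref{MD}. Then the following
statements are equivalent. In {\rm(ii)--(v)}, $f$ ranges over
$\dot W^{1,p}(\Omega)$, $r$ ranges over $(0,\infty)$, and the constants depend on
neither.
\begin{enumerate}
\item[\rm(i)] $\Omega$ has the $\dot W^{1,p}$-extension property.
\item[\rm(ii)]
$\displaystyle\sup_{\lambda\in(0,\infty)}\lambda^p\iint_{E_{\lambda,\gamma/p}[f]}
\frac{d(x,y)^\gamma}{\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x)
\le C\int_\Omega g_f^p\,d\mu$.
\item[\rm(iii)]
$\displaystyle\int_\Omega\fint_{B_\Omega(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)
\le Cr^p\int_\Omega g_f^p\,d\mu$.
\item[\rm(iv)] There is $C_0$ such that
\begin{equation}\label{W}
\Theta_r\left(\{(x,y):\ |f(x)-f(y)|\ge1\}\right)\le C_0r^p\int_\Omega g_f^p\,d\mu.
\end{equation}
\item[\rm(v)] $f$ has a Haj\l asz gradient $h$ with
$\|h\|_{L^p(\Omega)}\le C\|g_f\|_{L^p(\Omega)}$.
\end{enumerate}
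If they hold, then the extension in {\rm(i)} can be chosen to depend linearly on $f$.
\end{theorem}

The essential implication is (iv)$\Rightarrow$(v). We prove its weak type version
in Subsection~\ref{s31} and complete the proof in Subsection~\ref{s32}.

\subsection{A Weak Type Estimate}\label{s31}

This subsection is devoted to the following result.

\begin{proposition}\label{prop-weak}
If \eqref{W} holds, then every $f\in\dot W^{1,p}(\Omega)$ has a Haj\l asz gradient
$h$ with $\|h\|_{L^{p,\infty}(\Omega)}\lesssim\|g_f\|_{L^p(\Omega)}$.
\end{proposition}

We assume \eqref{W} until the end of the subsection. The first lemma localizes it
with an error that does not involve the size of $f$.

\begin{lemma}\label{lem-loc}
Let $f\in\dot W^{1,p}_\loc(\Omega)$, let $\eta:\Omega\to[0,1]$ be Lipschitz, and let
$\sigma,r>0$. Then
$$
\Theta_r\left(\{(x,y):\ \eta(x)=\eta(y)=1,\ |f(x)-f(y)|\ge\sigma\}\right)
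\lesssim r^p\int_\Omega\left(\sigma^{-p}\eta^pg_f^p+g_\eta^p\right)d\mu,
$$
with an implicit constant depending only on $p$ and $C_0$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. For $t\in(0,2\pi)$, let
$u_t:=\eta\cos(tf/\sigma)$ and $v_t:=\eta\sin(tf/\sigma)$. Both $g_{u_t}$ and
$g_{v_t}$ are at most $2\pi\eta g_f/\sigma+g_\eta$. If $|\xi|\ge1$, then
$\{t\in(0,2\pi):\cos(t\xi)\le0\}$ has length at least
$\pi\lfloor|\xi|\rfloor/|\xi|\ge\pi/2$. Thus, for each pair $(x,y)$ in the set under
consideration, we have $|e^{itf(x)/\sigma}-e^{itf(y)/\sigma}|^2\ge2$ for a set of
$t$ of length at least $\pi/2$. For these $t$, either $|u_t(x)-u_t(y)|\ge1$ or
$|v_t(x)-v_t(y)|\ge1$. Now apply \eqref{W} to $u_t$ and $v_t$ and integrate in $t$.
\end{proof}

From now on, fix $f\in\dot W^{1,p}(\Omega)$ and put $g:=g_f$ and
$G:=[\cM_\Omega(g^p)]^{1/p}$. A \emph{median} of $f$ on a set $E$ is a number $a$
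such that each of $\{f\ge a\}$ and $\{f\le a\}$ occupies at least half of $E$. Let
$\med(x,r)$ be the largest median of $f$ on $B_\Omega(x,r)$. The next lemma shows
that the range of the medians cannot shrink much when the radius is doubled,
provided that the center is allowed to move.

\begin{lemma}\label{lem-med}
There is $A\ge10$ such that, for any $x\in\Omega$ and $r>0$, both
$$
\med(x,r)-\sup_{y\in B_\Omega(x,Ar)}\med(y,2r)\quad\text{and}\quad
\inf_{y\in B_\Omega(x,Ar)}\med(y,2r)-\med(x,r)
$$
are at most $Cr(\fint_{B_\Omega(x,Ar)}g^p\,d\mu)^{1/p}$.
\end{lemma}

\begin{proof}
We use only the defining property of a median, so by symmetry it suffices to
treat the first quantity. Fix $K\ge5$ with $C_0(4/K)^p\le1/2$. By doubling,
$V(x,tr)/V(x,r)$ grows at most polynomially in $t$. Hence we can fix
$N\in\mathbb N$ such that $A:=2KN$ satisfies $2^{-N}V(x,Ar)\le V(x,r)/4$ for all
$x$ and $r$.

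Let $b$ be the supremum in the statement and suppose that
$\sigma:=\med(x,r)-b>0$. The function $v:=\min\{1,(f-b)_+/\sigma\}$ equals $1$ on
at least half of $B_\Omega(x,r)$. It vanishes on at least half of $B_\Omega(y,2r)$
for every $y\in B_\Omega(x,Ar)$. For integers $i\ge0$, let
$$
w:=v-\frac{d(\cdot,x)}{Ar},\qquad S_i:=\left\{w>\frac{iK}{A}\right\},\qquad
u_i:=\min\left\{1,\left(\frac AKw-i\right)_+\right\}.
$$
Then $S_i\subset B_\Omega(x,Ar)$, $u_i=1$ on $S_{i+1}$, and $u_i=0$ outside $S_i$,
in particular wherever $v=0$. Therefore
$$
\Theta_{2r}\left(\{(y,z):\ |u_i(y)-u_i(z)|\ge1\}\right)\ge\frac{\mu(S_{i+1})}2
\quad\text{and}\quad
g_{u_i}\le\left(\frac{Ag}{K\sigma}+\frac1{Kr}\right)\one_{S_i}.
$$
Put $J:=(Ar/\sigma)^p\int_{B_\Omega(x,Ar)}g^p\,d\mu$. By \eqref{W},
$$
\mu(S_{i+1})\le C_0(4/K)^p\left[\mu(S_i)+J\right]\le\tfrac12\left[\mu(S_i)+J\right],
$$
and hence $\mu(S_N)\le2^{-N}V(x,Ar)+J\le V(x,r)/4+J$. On the other hand,
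$S_N=\{w>1/2\}$ contains $\{v=1\}\cap B_\Omega(x,r)$, so
$\mu(S_N)\ge V(x,r)/2$. Thus $V(x,r)\le4J$, which is the desired bound for
$\sigma$.
\end{proof}

Let $L:=A+1$ and
$$
\osc(x,r):=\sup_{y,z\in B_\Omega(x,Lr)}|\med(y,r)-\med(z,r)|.
$$
This is lower semicontinuous in $x$. If $x'\in B_\Omega(x,r)$ and
$y\in B_\Omega(x,Lr)$, then $B_\Omega(y,Ar)\subset B_\Omega(x',2Lr)$ and
$\fint_{B_\Omega(y,Ar)}g^p\,d\mu\lesssim G(x)^p$. So Lemma~\ref{lem-med} yields a
constant $C_1$ such that
\begin{align}
\osc(x,r)&\le\osc(x',2r)+C_1rG(x)\qquad\text{for any }x'\in B_\Omega(x,r),\label{pers}\\
|\med(x,r)-\med(x,2r)|&\le\osc(x,2r)+C_1rG(x).\label{tele}
\end{align}

For $F\subset\Omega$ and $t>0$, let $N_t(F):=\{y\in\Omega:\dist(y,F)<t\}$.

\begin{lemma}\label{lem-one}
Suppose that $\osc(\cdot,r)>\sigma>0$ on $F\subset\Omega$, and let
$\eta:\Omega\to[0,1]$ be Lipschitz with $\eta=1$ on $N_{(L+1)r}(F)$. Then
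$$
\mu(N_r(F))\lesssim r^p\int_\Omega\left(\sigma^{-p}\eta^pg^p+g_\eta^p\right)d\mu.
$$
\end{lemma}

\begin{proof}
Let $t:=2(L+1)r$ and let $\{x_i\}$ be a maximal $t$-separated subset of $F$. The
balls $B_\Omega(x_i,t/2)$ are disjoint, $\eta=1$ on them, and
$\mu(N_r(F))\lesssim\sum_iV(x_i,r)$. By the definitions of $\osc$ and of a median,
$B_\Omega(x_i,t/2)$ contains two sets $P_i$ and $Q_i$ of measure
$\gtrsim V(x_i,r)$ such that $f(y)-f(z)>\sigma$ for $(y,z)\in P_i\times Q_i$. We
have $\Theta_t(P_i\times Q_i)\gtrsim V(x_i,r)$. Sum over $i$ and apply
Lemma~\ref{lem-loc} at scale $t$.
\end{proof}

We next show that a set on which a large oscillation persists through many scales
has codimension larger than $p$. Here the assumption $p>1$ is essential.

\begin{lemma}\label{lem-decay}
There is $\varepsilon>0$ with the following property. Let $\lambda,r>0$,
$j\in\mathbb N$, $R:=2^jr$, and $F\subset\{G\le\lambda\}$. If
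$\osc(x,2^ir)>\lambda R$ for all $x\in F$ and $i\in\{0,\ldots,j\}$, then
$$
\mu(N_r(F))\lesssim2^{-j(p+\varepsilon)}\mu(N_R(F)).
$$
\end{lemma}

\begin{proof}
We may assume that $F\ne\emptyset$ and $\mu(N_R(F))<\infty$. If $\{x_i\}$ is a
maximal $t$-separated subset of $F$, then
\begin{equation}\label{nbhd}
\int_{N_t(F)}g^p\,d\mu\le\lambda^p\sum_iV(x_i,2t)
\lesssim\lambda^p\sum_iV(x_i,t/2)\le\lambda^p\mu(N_t(F)).
\end{equation}
Put $r_l:=2^lr$, $a_l:=r_l^{-p}\mu(N_{r_l}(F))$, and
$\eta_l:=\min\{1,(2-2\dist(\cdot,F)/r_l)_+\}$. Then $g_{\eta_l}\le2/r_l$, and
$g_{\eta_l}$ vanishes outside $N_{r_l}(F)\setminus N_{r_{l-1}}(F)$. These sets are
disjoint for different $l$.

Fix $\nu\in\mathbb N$ with $2^\nu\ge L+1$, and let $m\in\mathbb N$. If
$0\le i\le j-\nu-2m$, we apply Lemma~\ref{lem-one} at scale $r_i$ with
$$
\sigma:=\lambda R\quad\text{and}\quad
\eta:=\frac1m\sum_{l=i+\nu+1}^{i+\nu+m}\eta_l.
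$$
Using \eqref{nbhd} with $t:=r_{i+\nu+m}\le2^{-m}R$, we obtain
$$
a_i\lesssim2^{-mp}a_{i+\nu+m}+m^{-p}\sum_{l=i+\nu+1}^{i+\nu+m}a_l
\le\left(2^{-mp}+m^{1-p}\right)\max_{i<l\le i+\nu+m}a_l,
$$
with an implicit constant independent of $m$. Since $p>1$, we can fix $m$ so large
that each such $i$ admits $l\in(i,i+\nu+m]$ with $a_i\le a_l/2$. Start from $i=0$
and repeat this step until an index $l\in(j-\nu-2m,j]$ is reached. This takes at
least $j/(\nu+m)-2$ steps, and $a_l\le2^{(\nu+2m)p}a_j$. Hence
$a_0\lesssim2^{-j\varepsilon}a_j$ with $\varepsilon:=1/(\nu+m)$.
\end{proof}

To sum over scales, we need to know that a large oscillation can occur only near
a large hole in $\Omega$. This is the only step in this subsection that uses the
Poincar\'e inequality of $Z$.

\begin{lemma}\label{lem-hole}
There are $\Lambda\ge C_1+2$, $T\ge1$, and $\delta\in(0,1)$ with the following
property. If $x\in\Omega$, $\lambda,R>0$, $G(x)\le\lambda$, and
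$\osc(x,R)>\Lambda\lambda R$, then $R\le D$ and some $z\in B(x,TR)$ satisfies
$\dist(z,\Omega)\ge\delta R$.
\end{lemma}

\begin{proof}
If $R>D$, then $B_\Omega(y,R)=\Omega$ for all $y\in\Omega$ and $\osc(x,R)=0$. So
$R\le D$. Let $p_0$ be as in Lemma~\ref{known}(i), let $\tau$ be the corresponding
dilation constant, and put $B:=B(x,(L+1)R)$, $T:=\tau(L+1)$, and $\rho:=\delta R$.
Suppose that $\dist(\cdot,\Omega)<\rho$ on $\tau B$. We derive a contradiction
when $\Lambda$ is large and $\delta$ is small. The implicit constants below depend
on neither of them.

Let $\sigma:=\Lambda\lambda R$. For a suitable median $b$, the function
$v:=\min\{1,(f-b)_+/\sigma\}$ takes each of the values $0$ and $1$ on a subset of
$B\cap\Omega$ of measure $\gtrsim\mu(B)$. Therefore
\begin{equation}\label{low}
\mu(B)\lesssim\int_{B\cap\Omega}|v-c|\,d\mu\qquad\text{for any }c\in\R.
\end{equation}
Let $B^*:=B_\Omega(x,(T+8)R)$. Apply Lemma~\ref{lem-loc} to $v$, with a
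$1/R$-Lipschitz function $\eta$ that equals $1$ on $B^*$ and vanishes outside
$B(x,(T+9)R)$. Since $g_v\le g/\sigma$ and $G(x)\le\lambda$, we find that, for any
$t>0$,
$$
\Theta_{8\rho}\left(\{(y,z)\in B^*\times B^*:\ |v(y)-v(z)|\ge t\}\right)
\lesssim\left[\left(\frac{\delta}{\Lambda t}\right)^p+\delta^p\right]\mu(B).
$$
The left-hand side is also at most $\mu(B^*)\lesssim\mu(B)$, and it vanishes for
$t>1$. As $p_0<p$, integration in $t$ gives
\begin{equation}\label{I}
I:=\iint_{B^*\times B^*}|v(y)-v(z)|^{p_0}\,d\Theta_{8\rho}(y,z)
\lesssim\left[(\delta/\Lambda)^{p_0}+\delta^p\right]\mu(B).
\end{equation}

Let $\{x_k\}$ be a maximal $\rho$-separated subset of $\Omega$, and put
$B_k:=B_\Omega(x_k,\rho)$. On $Z$ define
$$
\psi_k:=\min\left\{1,\left(3-\frac{d(\cdot,x_k)}\rho\right)_+\right\},\qquad
\phi_k:=\frac{\psi_k}{\max\{1,\sum_l\psi_l\}},\qquad
\widetilde v:=\sum_kv_{B_k}\phi_k.
$$
The functions $\phi_k$ are $C/\rho$-Lipschitz and their supports have bounded
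overlap. By our supposition the balls $B(x_i,2\rho)$ cover $\tau B$, so
$\sum_k\phi_k=1$ there. Hence, on $\tau B\cap B(x_i,2\rho)$,
$$
\left(\rho\Lip\widetilde v\right)^{p_0}
\lesssim\max_{k:\,d(x_k,x_i)<5\rho}|v_{B_k}-v_{B_i}|^{p_0}
\lesssim\frac1{\mu(B_i)}\iint_{B_i\times B^*}|v(y)-v(z)|^{p_0}\,d\Theta_{8\rho}(y,z),
$$
because $B_i$ and all these $B_k$ lie in $B^*$. By \eqref{MD},
$\mu(B(x_i,2\rho))\lesssim\mu(B_i)$, and summation over $i$ gives
$\rho^{p_0}\int_{\tau B}(\Lip\widetilde v)^{p_0}\,d\mu\lesssim I$. Also, for
$y\in B\cap\Omega$,
$$
|v(y)-\widetilde v(y)|\le\max_{k:\,d(y,x_k)<3\rho}|v(y)-v_{B_k}|,
$$
which gives $\int_{B\cap\Omega}|v-\widetilde v|^{p_0}\,d\mu\lesssim I$. Now use
\eqref{low} with $c:=\widetilde v_B$, the $p_0$-Poincar\'e inequality for
$\widetilde v$, and \eqref{I}. We arrive at
$$
1\lesssim\frac1\delta\left[\frac I{\mu(B)}\right]^{1/p_0}
\lesssim\frac1\Lambda+\delta^{\frac p{p_0}-1},
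$$
which is false for large $\Lambda$ and small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weak}]
For $k\in\mathbb N$, let
$$
f_k^*(x):=\max_{i\in\mathbb Z,\,|i|\le k}2^{-i}\osc(x,2^i)
\quad\text{and}\quad f^*:=\sup_kf_k^*.
$$
Put $\Lambda_1:=\Lambda+C_1$. We claim that, for any $j,k\in\mathbb N$ and
$\lambda>0$,
\begin{equation}\label{good}
\mu\left(\{f_k^*>2^j\Lambda_1\lambda,\ G\le\lambda\}\right)
\lesssim2^{-j(p+\varepsilon)}\mu\left(\{f^*_{k+j+1}>\lambda\}\right),
\end{equation}
with an implicit constant independent of $j$, $k$, and $\lambda$.

Let $O:=\{f^*_{k+j+1}>\lambda\}$. For $|i|\le k$, put $R_i:=2^{i+j}$ and
$$
F_i:=\left\{x\in\Omega:\ G(x)\le\lambda,\ \osc(x,2^i)>\Lambda_1\lambda R_i\right\}.
$$
The set on the left of \eqref{good} is $\bigcup_iF_i$. Repeated use of
\eqref{pers} with $x'=x$ shows that $\osc(x,2^{i+l})>\Lambda\lambda R_i$ for
$x\in F_i$ and $0\le l\le j$. One more use of \eqref{pers} shows that
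$\osc(\cdot,2R_i)>(\Lambda-C_1)\lambda R_i\ge2\lambda R_i$ on $N_{R_i}(F_i)$.
Together with Lemma~\ref{lem-decay}, these facts give
\begin{equation}\label{Fi}
\mu(F_i)\lesssim2^{-j(p+\varepsilon)}\mu(N_{R_i}(F_i))
\quad\text{and}\quad N_{R_i}(F_i)\subset O.
\end{equation}
For those $i$ with $F_i\ne\emptyset$, we have $R_i\le D$ by Lemma~\ref{lem-hole},
and we let
$$
H_i:=\left\{z\in Z:\ \dist(z,\Omega)>\delta R_i/2,\ \dist(z,F_i)<(T+1)R_i\right\}.
$$
By the same lemma, for each $x\in F_i$ the set $H_i\cap B(x,(T+1)R_i)$ contains a
ball of radius $\delta R_i/2$. Letting $x$ run through a maximal
$2(T+1)R_i$-separated subset of $F_i$, we get
$\mu(N_{R_i}(F_i))\lesssim\mu(H_i)$. Since $\dist(\cdot,\Omega)\sim R_i$ on $H_i$,
the sets $H_i$ have bounded overlap. Finally, if $z\in H_i$, then
$B(z,(T+2)R_i)$ contains $B_\Omega(x,R_i)\subset O$ for some $x\in F_i$, so
$\cM(\one_O)(z)\gtrsim1$ by \eqref{MD}. The weak type $(1,1)$ of $\cM$ now gives
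$$
\sum_i\mu(N_{R_i}(F_i))\lesssim\mu\left(\bigcup_iH_i\right)\lesssim\mu(O).
$$
This and \eqref{Fi} prove \eqref{good}.

Let $W_k:=\|f_k^*\|^p_{L^{p,\infty}(\Omega)}$. Lemma~\ref{lem-one} with
$\eta\equiv1$ shows that $W_k\lesssim k\|g\|^p_{L^p(\Omega)}$. By \eqref{good} and
the weak type $(1,1)$ of $\cM_\Omega$,
$$
W_k\le C2^{jp}\|g\|^p_{L^p(\Omega)}+C2^{-j\varepsilon}W_{k+j+1}.
$$
Fix $j$ with $C2^{-j\varepsilon}\le1/2$ and iterate. Since $W_k$ grows at most
linearly in $k$, we obtain $W_k\lesssim\|g\|^p_{L^p(\Omega)}$ uniformly in $k$.
Thus $\|f^*+G\|_{L^{p,\infty}(\Omega)}\lesssim\|g\|_{L^p(\Omega)}$.

Almost every $x\in\Omega$ is a point of approximate continuity of $f$, and there
$\med(x,r)\to f(x)$ as $r\to0$. For such $x$, \eqref{tele} gives
$|f(x)-\med(x,2^i)|\lesssim2^i[f^*(x)+G(x)]$ for all $i\in\mathbb Z$. If
$2^{i-1}\le d(x,y)<2^i$, then $|\med(x,2^i)-\med(y,2^i)|\le2^if^*(x)$. Hence
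$C(f^*+G)$ is a Haj\l asz gradient of $f$.
\end{proof}

\subsection{The Strong Type Estimate and the Extension Operator}\label{s32}

The next result does not assume \eqref{W}. It uses the averaged truncations of
\cite{KZ}, taken here on both sides of a given level.

\begin{proposition}\label{prop-strong}
Suppose that every $f\in\dot W^{1,p}(\Omega)$ has a Haj\l asz gradient $h$ with
$\|h\|_{L^{p,\infty}(\Omega)}\le C_2\|g_f\|_{L^p(\Omega)}$. Then
$\|f^\sharp\|_{L^p(\Omega)}\le C\|g_f\|_{L^p(\Omega)}$ for every such $f$, where
$C$ depends only on $p$, $C_2$, and the doubling constant of $V$.
\end{proposition}

\begin{proof}
As $p>1$, the function $h$, and hence $f$, is integrable on bounded subsets of
$\Omega$. By Lemma~\ref{known}(iii),
\begin{equation}\label{wk}
\lambda^p\mu(\{u^\sharp>\lambda\})\lesssim\int_\Omega g_u^p\,d\mu
\qquad\text{for any }u\in\dot W^{1,p}(\Omega)\text{ and }\lambda>0.
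\end{equation}
Fix $f$. For $k\in\mathbb Z$, let $O_k:=\{f^\sharp>2^k\}$ and
$b_k:=2^{kp}\mu(O_k)$. The sequence $\{b_k\}$ is bounded by \eqref{wk}, and we must
estimate its sum. By Lemma~\ref{known}(iii) and McShane's extension theorem, there
is a $C2^k$-Lipschitz function $f_k$ on $\Omega$ that equals $f$ almost everywhere
outside $O_k$.

Let $m\in\mathbb N$ be large; the implicit constants below do not depend on it.
Fix $k$ and put
$$
u_\pm:=\frac1m\sum_{i=m+1}^{2m}f_{k\pm i}\quad\text{and}\quad u:=u_+-u_-,
\quad\text{so that}\quad f=u_-+u+(f-u_+).
$$
We treat these three terms in turn. First, $u_-$ is $C2^{k-m}$-Lipschitz, so
$u_-^\sharp\le2^k/3$ once $m$ is large.

Second, $u=0$ almost everywhere outside $O_{k-2m}$, and
$g_u\lesssim2^{k+2m}/m$ on $O_{k+2m}$. On $O_l\setminus O_{l+1}$, where
$k-2m\le l<k+2m$, we have $f_i=f$ for all $i>l$. So there $u$ coincides with the
sum of $cf$, for a constant $c\in[0,1]$, and a $C2^l/m$-Lipschitz function. Hence
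$g_u\le g_f+C2^l/m$ there. Let
$e_k:=\int_{O_{k-2m}\setminus O_{k+2m}}g_f^p\,d\mu$. By \eqref{wk},
$$
2^{kp}\mu\left(\{u^\sharp>2^k/3\}\right)\lesssim e_k+m^{-p}\sum_{|l-k|\le2m}b_l.
$$

Third, $Cf^\sharp\one_{O_l}$ is a Haj\l asz gradient of $f-f_l$. Indeed, $f-f_l$
has the Haj\l asz gradient $C(f^\sharp+2^l)$ and vanishes outside $O_l$, while
$f^\sharp(y)\le2^l<f^\sharp(x)$ if $x\in O_l$ and $y\notin O_l$. Consequently,
$(f-u_+)^\sharp\lesssim\cM_\Omega(f^\sharp\one_{O_{k+m}})$ and
$$
2^{kp}\mu\left(\{(f-u_+)^\sharp>2^k/3\}\right)
\lesssim2^{k(p-1)}\int_{O_{k+m}}f^\sharp\,d\mu
\lesssim\sum_{l\ge k+m}2^{-(l-k)(p-1)}b_l.
$$

Altogether, $b_k\le Ce_k+\sum_{l\in\mathbb Z}\alpha_lb_{k+l}$, where
$\alpha_l\ge0$ does not depend on $k$ and
$$
\sum_l\alpha_l\lesssim m^{1-p}+2^{-m(p-1)}.
$$
Fix $m$ with $\sum_l\alpha_l\le1/2$. Since $\{b_k\}$ is bounded, the remainder
tends to zero when this inequality is iterated. Summing the resulting series over
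$k$, we conclude that
$\sum_kb_k\le2C\sum_ke_k\le8Cm\|g_f\|^p_{L^p(\Omega)}$.
\end{proof}

The following lemma is a homogeneous version of the extension theorems in
\cite{HKT2,S07}. We include a proof for completeness.

\begin{lemma}\label{lem-ext}
There is a linear operator $\mathcal E$ such that, whenever $f$ has a Haj\l asz
gradient $h\in L^p(\Omega)$, we have $\mathcal Ef\in\dot W^{1,p}(Z)$,
$\mathcal Ef=f$ on $\Omega$, and
$\|g_{\mathcal Ef}\|_{L^p(Z)}\lesssim\|h\|_{L^p(\Omega)}$.
\end{lemma}

\begin{proof}
Let $\varrho:=\dist(\cdot,\Omega)$. For $z\in Z$ and $t>0$ with $t\ge2\varrho(z)$,
the set $B_\Omega(z,t)$ lies between $B_\Omega(x,t/4)$ and $B_\Omega(x,2t)$ for some
$x\in\Omega$. So two such sets with comparable radii have comparable measures when
they intersect. If $\varrho(z)<D$, let $H(z)$ be the supremum of
$\fint_{B_\Omega(z,t)}h\,d\mu$ over these $t$. Then the mean oscillation of $f$ on
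$B_\Omega(z,t)$ is at most $4tH(z)$. Only radii $t\le2D$ matter in this supremum,
so $H\lesssim\cM(h\one_\Omega)$ by \eqref{MD}. If $\varrho(z)\ge D$, let $H(z):=0$.

Recall that $\mu(\partial\Omega)=0$. Define $\mathcal Ef:=f$ on $\Omega$ and, for
$z\notin\overline\Omega$,
$$
\mathcal Ef(z):=\frac{\int_\Omega\psi_zf\,d\mu}{\int_\Omega\psi_z\,d\mu},
\quad\text{where}\quad
\psi_z:=\min\left\{1,\left(3-\frac{d(z,\cdot)}{\varrho(z)}\right)_+\right\}.
$$
If $\varrho(z)\ge D$, then $\mathcal Ef(z)=f_\Omega$. By telescoping, for almost
every $z\in Z$,
\begin{equation}\label{Etel}
\left|\mathcal Ef(z)-f_{B_\Omega(z,t)}\right|\lesssim tH(z)
\qquad\text{whenever }t>0\text{ and }t\ge3\varrho(z).
\end{equation}
Let $z,z'$ be two such points with $\varrho(z)\le\varrho(z')$, and let
$t:=d(z,z')$. We claim that
$|\mathcal Ef(z)-\mathcal Ef(z')|\lesssim t[H(z)+H(z')]$. We may assume that
$\varrho(z)<D$. If $t>\varrho(z)$, apply \eqref{Etel} at both points with radius
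$6t$, and compare the two means inside $B_\Omega(z,7t)$. If $t\le\varrho(z)$, then
$|\psi_z-\psi_{z'}|\lesssim t/\varrho(z)$. Moreover, on $\Omega$ both functions
vanish outside $B_\Omega(z,7\varrho(z))$, and their integrals are comparable to
the measure of this set. Subtracting from $f$ its mean over this set, we get
$|\mathcal Ef(z)-\mathcal Ef(z')|\lesssim tH(z)$. The claim follows, and
Lemma~\ref{known}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemma~\ref{known}(ii) gives (i)$\Rightarrow$(v). Lemma~\ref{lem-ext} gives
(v)$\Rightarrow$(i), with a linear operator. The implications
(v)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Assume (v). If $(x,y)\in E_{\lambda,\gamma/p}[f]$, then, apart from a null set,
$d(x,y)^\gamma$ is less than $[2h(x)/\lambda]^p$ or $[2h(y)/\lambda]^p$. For either
sign of $\gamma$, a decomposition into dyadic annuli shows that
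$$
\int_{\{y\ne x:\ d(x,y)^\gamma<t\}}\frac{d(x,y)^\gamma}{\mu(B(x,d(x,y)))}\,d\mu(y)
\lesssim t.
$$
The kernel is symmetric up to constants, so (ii) follows.

Assume (ii) and let $\rho:=2^{-i}r$ with an integer $i\ge0$. The pairs with
$\rho/2\le d(x,y)<\rho$ and $|f(x)-f(y)|\ge1$ belong to $E_{\lambda,\gamma/p}[f]$
for some $\lambda\sim\rho^{-1-\gamma/p}$. For these pairs, \eqref{MD} gives
$V(x,r)\gtrsim\mu(B(x,d(x,y)))$. Hence their $\Theta_r$-measure is
$\lesssim\rho^{-\gamma}\lambda^{-p}\int_\Omega g_f^p\,d\mu
\sim\rho^p\int_\Omega g_f^p\,d\mu$. Summing over $i$, we obtain (iv).

Finally, (iv)$\Rightarrow$(v) follows from Propositions~\ref{prop-weak}
and~\ref{prop-strong} and Lemma~\ref{known}(iii).
\end{proof}

The proof also shows that these properties survive a small increase of $p$.

\begin{corollary}\label{cor-open}
If $\Omega$ is bounded and the statements of Theorem~\ref{thm-main} hold for $p$,
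then there is $\varepsilon>0$ such that they hold for every
$\widetilde p\in[p,p+\varepsilon)$.
\end{corollary}

\begin{proof}
Let $\varepsilon$ be as in Lemma~\ref{lem-decay}, let
$\widetilde p\in(p,p+\varepsilon)$, and let $f$ have an upper gradient
$\widetilde g\in L^{\widetilde p}(\Omega)$. Then $f\in\dot W^{1,p}(\Omega)$ and
$g_f\le\widetilde g$. Letting $k\to\infty$ in \eqref{good}, we get
$$
\mu(\{f^*>2^j\Lambda_1\lambda\})
\le\mu(\{G>\lambda\})+C2^{-j(p+\varepsilon)}\mu(\{f^*>\lambda\}).
$$
Multiply by $\lambda^{\widetilde p-1}$ and integrate over $(0,t)$. All terms are
finite, and the last one can be absorbed when $j$ is large. Letting $t\to\infty$,
we obtain $\|f^*\|_{L^{\widetilde p}(\Omega)}\lesssim\|G\|_{L^{\widetilde p}(\Omega)}
\lesssim\|\widetilde g\|_{L^{\widetilde p}(\Omega)}$. As $C(f^*+G)$ is a Haj\l asz
gradient of $f$, statement (v) holds for $\widetilde p$. By H\"older's inequality
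$Z$ supports a $\widetilde p$-Poincar\'e inequality, so Theorem~\ref{thm-main}
applies.
\end{proof}

\section{Applications to Specific Function Spaces}\label{s4}

In this section, $\Omega\subset\R^n$ is a domain, $D:=\diam\Omega$, and
$\gamma\in\R\setminus\{0\}$. We use the terminology of \cite{SHYY,ZYY}. For a ball
Banach function space $X$ on $\R^n$, the norm $\|u\|_{X(\Omega)}$ is the $X$-norm
of the zero extension of $u$, and $\dot W^{1,X}(\Omega)$ consists of all
$f\in L^1_\loc(\Omega)$ with $|\nabla f|\in X(\Omega)$. The associate space of $X$
is $X'$, and $X^{1/q}$ has the quasi-norm $\|\,|u|^{1/q}\|_X^q$.

Let $q\in[1,\infty)$. We call $X$ \emph{$q$-admissible} if $X^{1/q}$ is also a ball
Banach function space and $\cM$ is bounded on $(X^{1/q})'$, and we then denote the
norm of $\cM$ on $(X^{1/q})'$ by $N_X$. By Muckenhoupt's theorem, $L^p_\omega$ is
$q$-admissible when $q\le p$ and $\omega\in A_{p/q}(\R^n)$. The functional studied
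in \cite{ZYY} is
$$
[f]_{X,q}:=\sup_{\lambda\in(0,\infty)}\left\|(I_\lambda f)^{1/q}\right\|_{X(\Omega)},
\quad\text{where}\quad
I_\lambda f(x):=\lambda^q\int_\Omega\one_{E_{\lambda,\gamma/q}[f]}(x,y)
|x-y|^{\gamma-n}\,dy.
$$

\subsection{Weighted Lebesgue Spaces}

Statement (iii) of the next theorem was proved in \cite[Theorem~4.1]{ZYY} when
$\Omega$ is $\R^n$ or an $(\varepsilon,\infty)$-domain. We use that result only
for balls.

\begin{theorem}\label{thm-w}
Let $p\in(1,\infty)$, $q\in[1,p]$, $\omega\in A_{p/q}(\R^n)$, and $X:=L^p_\omega$.
Let $\Omega$ be a domain satisfying \eqref{md}. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Omega$ has the $\dot W^{1,p}_\omega$-extension property.
\item[\rm(ii)] $[f]_{X,q}<\infty$ for every $f\in\dot W^{1,p}_\omega(\Omega)$.
\item[\rm(iii)] A function $f\in L^1_\loc(\Omega)$ belongs to
$\dot W^{1,p}_\omega(\Omega)$ if and only if $[f]_{X,q}<\infty$, and then
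$[f]_{X,q}\sim\|\nabla f\|_{L^p_\omega(\Omega)}$.
\end{enumerate}
\end{theorem}

We need two standard facts, which hold on any domain; compare
\cite{BSVY,N06,ZYY0}.

\begin{lemma}\label{lem-X}
Let $X$ be $q$-admissible.
\begin{enumerate}
\item[\rm(i)] If $h$ is a Haj\l asz gradient of $f$ on $\Omega$, then
$[f]_{X,q}\lesssim N_X^{1/q}\|h\|_{X(\Omega)}$.
\item[\rm(ii)] If $f\in W^{1,1}_\loc(\Omega)$, then, for almost every $x\in\Omega$,
\begin{equation}\label{fatou}
\liminf_{\lambda^\gamma\to\infty}I_\lambda f(x)\ge\frac{\kappa(q,n)}{|\gamma|}|\nabla f(x)|^q.
\end{equation}
Consequently, $\|\nabla f\|_{X(\Omega)}\lesssim[f]_{X,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\ge0$ and $t>0$, we have
$\int_{\{x:\,|x-y|^\gamma<t\}}|x-y|^{\gamma-n}\phi(x)\,dx\lesssim t\cM\phi(y)$.
Splitting $E_{\lambda,\gamma/q}[f]$ as in the proof of (v)$\Rightarrow$(ii) of
Theorem~\ref{thm-main}, we get
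$\int_\Omega I_\lambda f\,\phi\,dx\lesssim\int_\Omega h^q\cM\phi\,dx$. Taking the
supremum over the unit ball of $(X^{1/q})'$ proves (i).

For (ii), let $t:=\lambda^{-q/\gamma}$ and substitute $y=x+t\xi$. Then
$I_\lambda f(x)$ is the integral of $|\xi|^{\gamma-n}$ over the set where
$x+t\xi\in\Omega$ and $t^{-1}|f(x+t\xi)-f(x)|>|\xi|^{1+\gamma/q}$. For almost every
$x$, this quotient tends to $|\nabla f(x)\cdot\xi|$ locally in measure as $t\to0$.
Fatou's lemma and polar coordinates give \eqref{fatou}, and the Fatou property of
$X$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-w}]
Let $Z:=\R^n$ and $d\mu:=\omega\,dx$. Since $\omega\in A_p(\R^n)$, we have
$\mu(E)/\mu(B)\gtrsim(|E|/|B|)^p$ whenever $E$ is a measurable subset of a ball
$B$. Thus \eqref{md} implies \eqref{MD}, and Theorem~\ref{thm-main} applies by
Remark~\ref{rem-w}.

Assume (i). Theorem~\ref{thm-main}(v) and Lemma~\ref{lem-X}(i) give
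\begin{equation}\label{up}
[f]_{X,q}\lesssim\|\nabla f\|_{L^p_\omega(\Omega)}
\qquad\text{for any }f\in\dot W^{1,p}_\omega(\Omega).
\end{equation}
Conversely, let $f\in L^1_\loc(\Omega)$ and $[f]_{X,q}<\infty$. Applying
\cite[Theorem~4.1]{ZYY} on each ball contained in $\Omega$, we see that
$f\in W^{1,1}_\loc(\Omega)$. Lemma~\ref{lem-X}(ii) then completes the proof of
(iii). Clearly (iii) implies (ii).

Assume (ii). Since $\Omega$ is connected, $\dot W^{1,p}_\omega(\Omega)/\R$ is a
Banach space, and each convergent sequence in it has a subsequence that converges
almost everywhere modulo constants. The functional $[\cdot]_{X,q}$ is homogeneous
and satisfies $[f_1+f_2]_{X,q}\le2[f_1]_{X,q}+2[f_2]_{X,q}$. By Fatou's lemma it is
lower semicontinuous. Baire's theorem therefore yields \eqref{up}.

It remains to deduce \eqref{W} from \eqref{up}. As $\Theta_r=\Theta_{2D}$ for
$r>2D$, we may assume that $r\le2D$. Then $|B_\Omega(x,r)|\ge2\theta r^n$ for all
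$x\in\Omega$, with a fixed $\theta>0$. Let
$$
S:=\left\{x\in\Omega:\ \left|\{z\in B_\Omega(x,2r):\ |f(x)-f(z)|\ge1/2\}\right|
\ge\theta r^n\right\}.
$$
If $|x-y|<r$ and $|f(x)-f(y)|\ge1$, then, for each $z\in B_\Omega(x,r)$, the value
$f(z)$ differs by at least $1/2$ from $f(x)$ or from $f(y)$. Hence $x\in S$ or
$y\in S$, and the left-hand side of \eqref{W} is $\lesssim\mu(S)$. For $x\in S$, at
least half of the set of points $z$ above satisfies $|x-z|\sim r$. So, for a
suitable $\lambda\sim r^{-1-\gamma/q}$, we have
$I_\lambda f\gtrsim\lambda^qr^\gamma\sim r^{-q}$ on $S$. Thus
$\mu(S)\lesssim r^p[f]^p_{X,q}$, which with \eqref{up} proves \eqref{W}. Now (i)
follows from Theorem~\ref{thm-main}.
\end{proof}

\subsection{Lebesgue Spaces}

We now obtain the result stated in the introduction.

\begin{theorem}\label{thm-Lp}
Let $p\in(1,\infty)$, $\gamma\in\R\setminus\{0\}$, and $\Omega\subset\R^n$ be a
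bounded domain. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Omega$ is a $W^{1,p}$-extension domain.
\item[\rm(b)] \eqref{md} holds and the left-hand side of \eqref{bsvy} is finite for
every $f\in\dot W^{1,p}(\Omega)$.
\item[\rm(c)] \eqref{md} holds and \eqref{bvy} holds for every
$f\in\dot W^{1,p}(\Omega)$.
\item[\rm(d)] \eqref{md} holds and \eqref{trans} holds for every
$f\in\dot W^{1,p}(\Omega)$, with $C$ independent of $f$ and $h$.
\end{enumerate}
In this case there is $\varepsilon>0$ such that $\Omega$ is a
$W^{1,\widetilde p}$-extension domain for all $\widetilde p\in[p,p+\varepsilon)$.
\end{theorem}

\begin{proof}
We first recall why (a) is equivalent to the $\dot W^{1,p}$-extension property.
If (a) holds, then Rellich's theorem gives
$\|f-f_\Omega\|_{L^p(\Omega)}\lesssim\|\nabla f\|_{L^p(\Omega)}$ on
$W^{1,p}(\Omega)$ and, by truncation, on $\dot W^{1,p}(\Omega)$. One then extends
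$f-f_\Omega$. For the converse, use the Poincar\'e inequality on a large ball and
multiply by a cutoff function. Also, (a) implies \eqref{md} by \cite{HKT}.

Now (a)$\Leftrightarrow$(b) is Theorem~\ref{thm-w} with $\omega\equiv1$ and $q=p$.
Since \eqref{trans} holds on $\R^n$, (a) implies (d). Averaging \eqref{trans} over
$|h|<\min\{r,2D\}$ and using \eqref{md}, we see that (d) implies
Theorem~\ref{thm-main}(iii), and hence (a). As
$|E_{\lambda,n/p}[f]|\le|\Omega|^2$, statement (c) implies (b) with $\gamma=n$, and
hence (a).

Assume (a), and let $F\in\dot W^{1,p}(\R^n)$ extend $f$. Define $I_\lambda F$ on
$\R^n$ with $q=p$ and $\gamma=n$. By \cite[Theorem~1.1]{BSVY}, formula \eqref{bvy}
holds for $F$ on $\R^n$. Hence, by \eqref{fatou} and Fatou's lemma,
$$
\limsup_{\lambda\to\infty}\int_\Omega I_\lambda f
\le\lim_{\lambda\to\infty}\int_{\R^n}I_\lambda F
-\liminf_{\lambda\to\infty}\int_{\R^n\setminus\Omega}I_\lambda F
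\le\frac{\kappa(p,n)}n\int_\Omega|\nabla f|^p.
$$
The matching lower bound also follows from \eqref{fatou}. This proves (c). The
last assertion follows from Corollary~\ref{cor-open}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Condition \eqref{md} cannot be omitted from (b) or (d). In the cusp
$\{x\in\R^2:0<x_1<1,\ 0<x_2<x_1^2\}$, any two points are joined by one horizontal
and one vertical segment. The one-dimensional maximal functions of $\partial_1f$
and $\partial_2f$ therefore provide a Haj\l asz gradient in $L^p$, and
\eqref{trans} and \eqref{bsvy} hold. We do not describe the domains without
measure density on which \eqref{bsvy} is true.
\item[(ii)] The theorem is false for $p=1$. On the slit disk, $f-f_\Omega$ extends
by zero to a function whose total variation is
$\lesssim\|\nabla f\|_{L^1(\Omega)}$. So (d) holds, and so does (b) for
$\gamma>0$, by the estimate for functions of bounded variation in \cite{BSVY}.
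Yet the slit disk is not a $W^{1,1}$-extension domain.
\item[(iii)] For $p\ge n$, results on raising the extension exponent go back to
Koskela \cite{K98}.
\end{enumerate}
\end{remark}

\subsection{Ball Banach Function Spaces}

We say that $\Omega$ supports a \emph{local $p$-Poincar\'e inequality} if there are
$C,\tau\ge1$ such that
\begin{equation}\label{LP}
\inf_{c\in\R}\fint_{B_\Omega(x,r)}|f-c|\,dy
\le Cr\left(\fint_{B_\Omega(x,\tau r)}|\nabla f|^p\,dy\right)^{1/p}
\end{equation}
for all $x\in\Omega$, $r>0$, and $f\in W^{1,p}_\loc(\Omega)$. When all admissible
spaces are considered at once, this is the condition that takes the place of the
$(\varepsilon,\infty)$ hypothesis in \cite[Theorem~3.12]{ZYY}.

\begin{theorem}\label{thm-X}
Let $p\in(1,\infty)$ and let $\Omega$ be a domain satisfying \eqref{md}. Then the
following are equivalent.
\begin{enumerate}
\item[\rm(i)] For each $N\ge1$ there is $C$ such that
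$[f]_{X,p}\le C\|\nabla f\|_{X(\Omega)}$ for all $p$-admissible $X$ with $N_X\le N$
and all $f\in\dot W^{1,X}(\Omega)$.
\item[\rm(ii)] $\Omega$ supports a local $p$-Poincar\'e inequality.
\end{enumerate}
In this case, for every $p$-admissible $X$, a function $f\in L^1_\loc(\Omega)$
belongs to $\dot W^{1,X}(\Omega)$ if and only if $[f]_{X,p}<\infty$, and then
$[f]_{X,p}\sim\|\nabla f\|_{X(\Omega)}$.
\end{theorem}

\begin{proof}
Assume (ii). Let $\omega\in A_1(\R^n)$ and $f\in\dot W^{1,p}_\omega(\Omega)$. By
\eqref{LP}, \eqref{md}, and Lemma~\ref{known}(iii) for Lebesgue measure, the
function $C[\cM(|\nabla f|^p\one_\Omega)]^{1/p}$ is a Haj\l asz gradient of $f$.
Since $\cM$ is of weak type $(1,1)$ with respect to $\omega\,dx$,
Proposition~\ref{prop-strong} applies with $d\mu=\omega\,dx$. Together with
Lemmas~\ref{known}(iii) and~\ref{lem-X}(i), it gives
$$
[f]_{L^p_\omega,p}\le C\|\nabla f\|_{L^p_\omega(\Omega)},
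$$
where $C$ depends on $\omega$ only through an upper bound for
$[\omega]_{A_1(\R^n)}$. If $X$ is $p$-admissible, the Rubio de Francia algorithm
(see \cite[Lemma~3.4]{ZYY}) provides a family $\mathcal W$ of weights with
$[\omega]_{A_1(\R^n)}\lesssim N_X$ such that
$$
\|u\|_{X(\Omega)}\le\sup_{\omega\in\mathcal W}\|u\|_{L^p_\omega(\Omega)}
\le2^{1/p}\|u\|_{X(\Omega)}.
$$
This proves (i). Moreover, if $f\in L^1_\loc(\Omega)$ and $[f]_{X,p}<\infty$, then
$[f]_{L^p_\omega,p}<\infty$ for $\omega\in\mathcal W$. So $f\in W^{1,1}_\loc(\Omega)$,
as in the proof of Theorem~\ref{thm-w}, and Lemma~\ref{lem-X}(ii) gives the last
assertion.

Assume (i). Let $f\in W^{1,p}_\loc(\Omega)$, $x\in\Omega$, and $0<r\le4D$. The weight
$\omega:=(1+|\cdot-x|/r)^{\frac12-n}$ belongs to $A_1(\R^n)$ uniformly in $x$ and
$r$. Hence \eqref{up} holds uniformly for these weights, and so does \eqref{W} with
$d\mu=\omega\,dx$, by the proof of Theorem~\ref{thm-w}. Let $K\ge2$. Apply
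Lemma~\ref{lem-loc} at scale $2r$, with a $2/(Kr)$-Lipschitz function $\eta$ that
equals $1$ on $B(x,r)$ and vanishes outside $B(x,Kr)$. Since
$\int_{B(x,Kr)}\omega\,dy\lesssim K^{1/2}r^n$, we obtain
$$
r^{-2n}\left|\{(y,z)\in B_\Omega(x,r)^2:\ |f(y)-f(z)|\ge\sigma\}\right|
\lesssim\frac{r^{p-n}}{\sigma^p}\int_{B_\Omega(x,Kr)}|\nabla f|^p\,dy+K^{\frac12-p}.
$$
Consider two balls of $\Omega$ that have radii at least $r/2$ and lie in
$B_\Omega(x,r)$. If the medians of $f$ on them, with respect to Lebesgue measure,
differ by $\sigma>0$, then the left-hand side is $\gtrsim1$. Fixing $K$ large, we
conclude that
$$
\sigma\lesssim r\left(r^{-n}\int_{B_\Omega(x,Kr)}|\nabla f|^p\,dy\right)^{1/p}.
$$
By telescoping, for $r\le2D$ and almost every $y\in B_\Omega(x,r)$,
$$
|f(y)-\med(x,r)|\lesssim
r\left[\cM\left(|\nabla f|^p\one_{B_\Omega(x,2Kr)}\right)(y)\right]^{1/p}.
$$
Kolmogorov's inequality now gives \eqref{LP} for $r\le2D$. The case $r>2D$ follows
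from the case $r=2D$.
\end{proof}

\section{Comparison with the Bourgain--Brezis--Mironescu Formula}\label{s5}

The supremum in \eqref{bsvy} detects each scale separately, whereas \eqref{bbm1}
controls only an average over many scales. Defects placed at very sparse scales
are therefore invisible to \eqref{bbm1}.

\begin{theorem}\label{thm-ex}
For each $n\ge2$ there is a bounded domain $\Omega\subset\R^n$ satisfying
\eqref{md} with the following property. For every $p\in(1,\infty)$, both
\eqref{bbm1} and \eqref{bbm2} hold for all $f\in\dot W^{1,p}(\Omega)$, but $\Omega$
is not a $W^{1,p}$-extension domain.
\end{theorem}

\begin{proof}
For $j\in\mathbb N$, let $\epsilon_j:=1/(j+1)$, $r_j:=\exp(-10^j)$,
$z_j:=(10r_j,0,\ldots,0)$, and
$$
S_j:=z_j+r_j\left([-1,1]^{n-1}\times[-\epsilon_j,\epsilon_j]\right),\quad
Q_j:=z_j+r_j[-2,2]^n,\quad Q_j^*:=z_j+r_j(-3,3)^n.
$$
The cubes $Q_j^*$ are disjoint. Let $Q:=(-1,1)^n$ and
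$\Omega:=Q\setminus(\{0\}\cup\bigcup_jS_j)$. This is a bounded domain.

\emph{Step 1: measure density.} It suffices to consider $x\in\Omega$ with
$|x|\le1/2$ and $r\le1/4$. The slabs with $r_j\le r$ lie in $\{|y_n|\le r/2\}$, and
$B(x,r)$ meets at most one of the others, say $S_j$ (take any $j$ if it meets
none). Choose an orthant with vertex $x$ that points away from $z_j$ in every
coordinate. Its intersection with $B(x,r)\cap\{|y_n-x_n|>r/2\}$ lies in $\Omega$
and has measure $\sim r^n$. This proves \eqref{md}.

\emph{Step 2: failure of extension.} Fix $\chi\in C_{\rm c}^\infty(Q)$ with
$\chi=1$ on $[-3/4,3/4]^n$. The function
$u_j(x):=\chi((x-z_j)/r_j)\one_{\{x_n>0\}}$ is smooth on $\Omega$, and
$\|u_j\|^p_{W^{1,p}(\Omega)}\lesssim r_j^{n-p}$. Any extension $F$ of $u_j$ passes
from $0$ to $1$ across the central part of $S_j$, so
$$
\int_{S_j}|\partial_nF|^p\,dx\gtrsim r_j^{n-1}(\epsilon_jr_j)^{1-p}
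=\epsilon_j^{1-p}r_j^{n-p}.
$$
As $\epsilon_j^{1-p}\to\infty$, $\Omega$ is not a $W^{1,p}$-extension domain.

\emph{Step 3: a decomposition.} Let $f\in\dot W^{1,p}(\Omega)$. The shells
$Q_j^*\setminus Q_j$ are similar copies of one connected Lipschitz domain. So $f$
extends from each shell to $Q_j^*$ with a uniform bound for the gradient. Replace
$f$ on each $Q_j$ by this extension and call the result $U$. A point is removable
when $n\ge2$, so $U\in W^{1,p}(Q)$. Then $f=U+\sum_jv_j$ on $\Omega$, where
$v_j\in\dot W^{1,p}(\R^n\setminus S_j)$ vanishes outside $Q_j$. Writing
$\beta_j:=\int_{\R^n\setminus S_j}|\nabla v_j|^p\,dx$, we have
\begin{equation}\label{dec}
\int_Q|\nabla U|^p\,dx+\sum_j\beta_j\lesssim\int_\Omega|\nabla f|^p\,dx.
\end{equation}

\emph{Step 4: proof of \eqref{bbm1}.} Let $\Delta(f,h)$ denote the left-hand side
of \eqref{trans}. Integration along the $x_n$-direction gives
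$\int|v_j|^p\,dx\lesssim r_j^p\beta_j$, and hence
$\Delta(v_j,h)\lesssim r_j^p\beta_j$ for all $h$. We claim that
$\Delta(v_j,h)\lesssim|h|^p\beta_j$ when $|h|<\epsilon_jr_j$.

To see this, write $S_j=\prod_kJ_k$ and let $x,x+h\notin S_j$. Choose indices $a$
and $b$ with $x_a\notin J_a$ and $x_b+h_b\notin J_b$. Move from $x$ to $x+h$ one
coordinate at a time, starting with the $b$-th. If $a\ne b$, this path avoids
$S_j$. If $a=b$, it also does, because $|h|<|J_a|$ forces $x_a$ and $x_a+h_a$ to lie
on the same side of $J_a$. Integrating $|\nabla v_j|$ along these paths proves the
claim.

The functions $v_j$ have disjoint supports, so
$\Delta(\sum_jv_j,h)\le2^{p-1}\sum_j\Delta(v_j,h)$. Also, \eqref{trans} holds for
$U$ on the convex set $Q$. By \eqref{dec}, it follows that
$$
\Delta(f,h)\lesssim|h|^p\left[1+\sum_j\epsilon_j^{-p}
\one_{[\epsilon_jr_j,r_j]}(|h|)\right]\int_\Omega|\nabla f|^p\,dx.
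$$
Multiply by $(1-s)|h|^{-n-sp}$ and integrate over $|h|<2\sqrt n$. Since
$(1-s)r_j^{(1-s)p}\le1/\log(1/r_j)=10^{-j}$, we obtain \eqref{bbm1} with
$$
C\lesssim1+\sum_j(j+1)^p\log(j+1)\,10^{-j}<\infty.
$$

\emph{Step 5: proof of \eqref{bbm2}.} By \eqref{dec}, the functions
$U+\sum_{j\le J}v_j$ tend to $f$ in the seminorm of $\dot W^{1,p}(\Omega)$ as
$J\to\infty$. Each of them belongs to $W^{1,p}$ on the Lipschitz domain
$Q\setminus\bigcup_{j\le J}S_j$. Hence the restrictions of functions in
$C_{\rm c}^\infty(\R^n)$ are dense in $\dot W^{1,p}(\Omega)$. For these
restrictions, \eqref{bbm2} follows from Taylor's formula and dominated
convergence. The uniform bound \eqref{bbm1} extends it to all $f$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm-Lp}, on this domain \eqref{bsvy} fails for every
$\gamma\in\R\setminus\{0\}$, and \eqref{bvy} fails as well. Thus the
Bourgain--Brezis--Mironescu formula and the Brezis--Van Schaftingen--Yung formula
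hold on different classes of domains.
\end{remark}

\end{document}
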